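\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\M{\mathcal M}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\E{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\sX{\mathsf X}
\newcommand\sB{\mathsf B}
\newcommand\Lh{L^2_{\mathrm{hol}}}
\newcommand\db{\bar\partial}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\abs[1]{\lvert #1\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{consequence}[thm]{Consequence}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conventions}[thm]{Conventions}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}

\title[A Short Proof of the Daubechies-Klauder Formula]
{Berezin-Toeplitz Semigroups on K\"ahler Manifolds as Joint Limits and a
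Short Proof of the Daubechies-Klauder Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bodmann's Daubechies-Klauder formula, which
expresses the integral kernel of a Berezin-Toeplitz semigroup on a complete
K\"ahler manifold as a limit of Brownian-bridge expectations with diverging
diffusion constant. The hypotheses are those of the original theorem; in
particular, the symbol and the curvature term need only be Kato decomposable.
We truncate the symbol and show that the expectations converge when the
truncation level and the diffusion constant tend to infinity independently.
The formula is then an iterated form of this double limit. Since only bounded
perturbations of one self-adjoint operator occur, the proof needs no
Schr\"odinger operators with singular potentials, no convergence theorems for
quadratic forms, and no regularity theory for semigroup kernels.
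\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scope of this note}

Berezin-Toeplitz quantization \cite{Ber74} assigns to a real function $f$ on a
K\"ahler manifold an operator $T_f$, the compression of multiplication by $f$
to the square-integrable holomorphic sections of a Hermitian line bundle.
Daubechies, Klauder and Paul \cite{DK85,DKP87} found that on the plane, the
sphere and the hyperbolic plane, the dynamics generated by such an operator is
an average over Brownian paths whose diffusion constant $D$ is sent to
infinity. Bodmann, Leschke and Warzel \cite{BLW99} obtained a variant for spin
with planar Brownian motion, and Charles \cite{Cha99} treated compact K\"ahler
manifolds. The general result for semigroups is due to Bodmann \cite{Bod02},
who named it the Daubechies-Klauder formula. It allows non-compact manifolds
and symbols that are unbounded in both directions, and it holds at every pair
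of points. Later work of Yamashita \cite{Yam22} concerns real time and bounded
smooth symbols. We know of no other proof in the generality of \cite{Bod02}.

Bodmann first identifies the path integral, for fixed $D$, with the kernel of a
Schr\"odinger semigroup with a singular potential. This takes a
form-boundedness theorem for the Kato class, its transfer to the line bundle,
the construction of form sums, a Feynman-Kac formula reached through two
monotone limits of forms, and a study of the heat kernel of the bundle. A third
monotone limit of forms then lets $D\to\infty$. Today one could quote
G\"uneysu's general Feynman-Kac theorem \cite{Gun12} for part of this. That
shortens the text but not the argument, because the theorem is itself proved
with form sums and two monotone limits.

Our observation is that the path integral for fixed $D$ need not be identified
at all. Let $f_n$ be the symbol cut off at height $n$. Removing the cut-off
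inside the path integral is a matter of dominated convergence. It is therefore
enough to show that the path integrals with symbol $f_n$ converge as $D$ and
$n$ tend to infinity \emph{jointly}. These path integrals belong to the
operators $DA+f_n$, where $A$ is the holomorphic Laplacian, and all these
operators have the domain of $A$. Their Feynman-Kac formula follows directly
from It\^o's formula, and one weak-compactness argument finds their joint limit.
The self-adjointness of $T_f$ is obtained on the way, and a martingale argument
identifies the limiting kernel at every point.

Several ingredients are borrowed. Splitting off two time intervals of length
$1/D$, in order to pass from operators to kernels, is the device of
\cite{BLW99} that is also used in \cite{Bod02}. The cut-off argument in
Lemma~\ref{lem:A} is classical \cite{Gaf54,Str83}, and so is the use of It\^o's
formula on an operator core \cite{Sim79,Bod02}. The compactness argument is of
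the kind familiar from the convergence theory of forms \cite{Sim78,Mos94},
although no theorem of that theory is invoked. What we believe to be new is the
joint limit and the resulting reduction to bounded symbols.

\subsection{Structure and Prerequisites}

Section~\ref{sec:setting} introduces the operators. Section~\ref{sec:limit}
computes their joint limit, assuming one inequality. Section~\ref{sec:prob}
derives this inequality from the Kato condition and proves the formula,
Theorem~\ref{thm:DK}. Section~\ref{sec:summary} is a summary, and
Appendix~\ref{app} supplies short proofs of three standard facts about Brownian
motion.

No result of \cite{Bod02} is assumed. We take for granted basic Hilbert-space
theory, local elliptic regularity, and the construction of Brownian motion,
Brownian bridges and stochastic horizontal transport. The Ricci bound enters
through Yau's non-explosion theorem and the Li-Yau Harnack inequality.

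\section{Berezin-Toeplitz Operators and the Holomorphic Laplacian}
\label{sec:setting}

This section realizes the holomorphic sections as the null-space of a
self-adjoint operator and defines the objects that the formula describes.

\begin{conventions}
Throughout, $\M$ is a connected, complete K\"ahler manifold with Riemannian
volume $m$, and $\cL$ is a holomorphic line bundle over $\M$ with a smooth
Hermitian metric $h$, Chern connection $\nabla$ and curvature $R$. Inner products
are conjugate linear in the first argument. We write $L^2$ for the Hilbert space
of sections with $(\psi,\phi)=\int h(\psi,\phi)\,dm$, and $\Lh$ for the subspace
of holomorphic ones. The symbol $f:\M\to\mathbb R$ is a Borel function with
positive and negative parts $f^\pm\ge0$. Its truncations are
\[
  f_n:=f\,1_{\{\abs f\le n\}},\qquad n\in\mathbb N .
\]
\end{conventions}

\subsection{Holomorphic Sections as a Null-Space}

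Let $\{Z_l\}$ be a local orthonormal frame of $T^{(1,0)}\M$. The Bochner
Laplacian is
$\Delta^\cL=\sum_l(\nabla^2_{Z_l,\bar Z_l}+\nabla^2_{\bar Z_l,Z_l})$, and on a
K\"ahler manifold $\db^*\db=-\sum_l\nabla^2_{Z_l,\bar Z_l}$. Commuting the
derivatives gives the Bochner-Kodaira identity
\begin{equation}\label{eq:A}
  A:=2\,\db^*\db=-\Delta^\cL+\rho,\qquad \rho:=\sum_l R_{\bar Z_l,Z_l}.
\end{equation}
The curvature term $\rho$ is a smooth real function. In the notation of
\cite{Bod02}, $A=-2\Delta^{(0,\bullet)}$.

\begin{lem}\label{lem:A}
The non-negative operator $A$ is essentially self-adjoint on the smooth sections
with compact support. Its closure, again called $A$, has the null-space $\Lh$.
\end{lem}

\begin{proof}
Let $\lambda\in\{0,1\}$, and let $\psi\in L^2$ solve $(A+\lambda)\psi=0$ in the
sense of distributions. By ellipticity, $\psi$ is smooth. Fix $o\in\M$ and put
$\chi_j=\min\{1,(2-\operatorname{dist}(o,\cdot)/j)^+\}$. This Lipschitz function
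has compact support, since $\M$ is complete. The product rule gives
$\norm{\db(\chi_j\psi)}^2=\operatorname{Re}(\db(\chi_j^2\psi),\db\psi)
+\norm{\psi\,\db\chi_j}^2$, and an integration by parts turns this into
\[
  2\norm{\db(\chi_j\psi)}^2+\lambda\norm{\chi_j\psi}^2
  =2\norm{\psi\,\db\chi_j}^2\le j^{-2}\norm\psi^2 .
\]
Let $j\to\infty$. For $\lambda=1$ we obtain $\psi=0$, which proves essential
self-adjointness. For $\lambda=0$ we obtain $\db\psi=0$. Conversely, every
$\psi\in\Lh$ lies in $\ker A^*=\ker A$.
\end{proof}

In particular, $\Lh$ is closed. We denote the orthogonal projector onto it by $K$.

\subsection{Forms and Integral Kernels}

\begin{defn}
Let $L^2_f$ be the Hilbert space of sections with finite norm
$\norm\psi_f^2=\int(1+\abs f)\abs\psi^2dm$. On it we have the bounded form
$\cT_f(\psi,\phi)=\int f\,h(\psi,\phi)\,dm$. Put $\cQ=L^2_f\cap\Lh$, and let $K_f$
be the orthogonal projector of $L^2$ onto the $L^2$-closure of $\cQ$. If $\cT_f$ is
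closed and semibounded on $\cQ$, the associated self-adjoint operator in $K_fL^2$
is the Berezin-Toeplitz operator $T_f$.
\end{defn}

\begin{defn}
For $u\in\cL_x$, the coherent vector $e_u\in\Lh$ is determined by
$(e_u,\psi)=h(u,\psi(x))$ for all $\psi\in\Lh$. Its existence is classical and
also follows from Consequence~\ref{con:two}. A bounded operator $V=KVK$ has the
sesqui-analytic integral kernel $V(x,y):\cL_y\to\cL_x$ given by
\begin{equation}\label{eq:kernel}
  h(u,V(x,y)v)=(e_u,Ve_v),\qquad u\in\cL_x,\ v\in\cL_y .
\end{equation}
\end{defn}

\section{Berezin-Toeplitz Operators as Joint Limits of Bounded Perturbations}
\label{sec:limit}

In this section we assume that there is a constant $c\ge1$ such that
\begin{equation}\label{eq:hyp}
  A+c\ \ge\ 1+2f_n^-\qquad\text{for all }n.
\end{equation}
Because $f_n+2f_n^-=\abs{f_n}$, it follows that on the domain $\cD(A)$
\begin{equation}\label{eq:coercive}
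  DA+f_n+c\ \ge\ (D-1)A+1+\abs{f_n}.
\end{equation}

\begin{prop}\label{prop:res}
Under \eqref{eq:hyp}, the form $\cT_f$ is closed and semibounded on $\cQ$, and
$T_f+c\ge1$. As $D$ and $n$ tend to infinity jointly,
\[
  (DA+f_n+c)^{-1}\longrightarrow G:=(T_f+c)^{-1}K_f\qquad\text{strongly on }L^2 .
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:coercive} to $\psi\in\cQ\subset\ker A$ and let $n\to\infty$. This
gives the first inequality in
$\norm\psi_f^2\le\cT_f(\psi,\psi)+c\norm\psi^2\le c\norm\psi_f^2$, and the second is
trivial. As $\cQ$ is closed in $L^2_f$, the first assertion follows. For
$\phi\in L^2$, the vector $G\phi$ is the unique $w\in\cQ$ with
\begin{equation}\label{eq:weak}
  \cT_f(\psi,w)+c(\psi,w)=(\psi,\phi)\qquad\text{for all }\psi\in\cQ .
\end{equation}

Take any sequences $1\le D_j\to\infty$ and $n_j\to\infty$. Put
$S_j=D_jA+f_{n_j}+c\ge1$ and $w_j=S_j^{-1}\phi$. It suffices to find a subsequence
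along which $w_j\to G\phi$. By \eqref{eq:coercive},
\[
  (D_j-1)\norm{A^{1/2}w_j}^2+\int(1+\abs{f_{n_j}})\abs{w_j}^2dm
  \le(w_j,\phi)\le\norm\phi^2 .
\]
Thus the sections $w_j'=1_{\{\abs f\le n_j\}}w_j$ are bounded in $L^2_f$, and along a
subsequence they converge weakly in $L^2_f$ to some $w$. Then $w_j\to w$ weakly in
$L^2$, because $(\xi,w_j-w_j')=(1_{\{\abs f>n_j\}}\xi,w_j)\to0$ for all $\xi\in L^2$.
For $\xi\in\cD(A)$ we have $(A\xi,w)=\lim(A^{1/2}\xi,A^{1/2}w_j)=0$. Hence $Aw=0$, so
$w\in\cQ$. For $\psi\in\cQ$ we have $A\psi=0$, and therefore
\[
  (\psi,\phi)=(S_j\psi,w_j)=\cT_f(\psi,w_j')+c(\psi,w_j)
  \longrightarrow\cT_f(\psi,w)+c(\psi,w).
\]
So $w=G\phi$. Finally,
\[
  \norm{w_j-w}^2\le(w_j-w,S_j(w_j-w))
  =(w_j,\phi)-2\operatorname{Re}(w,\phi)+(w,(f_{n_j}+c)w),
\]
and the right-hand side tends to zero by \eqref{eq:weak} with $\psi=w$.
\end{proof}

\begin{consequence}\label{con:sg}
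Assume \eqref{eq:hyp} and let $t>0$. As $D,n\to\infty$ jointly, the operators
$e^{-(t-2/D)(DA+f_n)}$ stay bounded and converge strongly to $e^{-tT_f}K_f$.
\end{consequence}

\begin{proof}
For $s>0$ define $\varphi_s\in C[0,1]$ by $\varphi_s(r)=e^{s(c-1/r)}$ and
$\varphi_s(0)=0$. The resolvents $G_{D,n}=(DA+f_n+c)^{-1}$ and their limit $G$ have
spectra in $[0,1]$, with $\varphi_s(G_{D,n})=e^{-s(DA+f_n)}$ and
$\varphi_t(G)=e^{-tT_f}K_f$. Polynomial approximation shows that
$\varphi_t(G_{D,n})\to\varphi_t(G)$ strongly, and $\varphi_{t-2/D}\to\varphi_t$
uniformly on $[0,1]$.
\end{proof}

\section{Path-Integral Representation of the Limiting Semigroup}
\label{sec:prob}

From now on, the Ricci curvature of $\M$ is bounded below. We work with a single
Brownian motion and introduce the diffusion constant at the end by a change of time.

\subsection{The Kato Class and the Path Integrals}

\begin{conventions}
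Let $\sX$ be Brownian motion with generator $\Delta$, heat kernel $p_s(x,y)$,
filtration $\cF_s$ and laws $\bP_x$. It does not explode \cite{Yau78}. The bridge
measure $\bP^s_{x,y}$ is the law on paths over $[0,s]$ that has density
$p_{s-r}(\sX_r,y)/p_s(x,y)$ with respect to $\bP_x$ on $\cF_r$, for each $r<s$. We use
its elementary properties \cite{Hsu02,Gun16}: time reversal maps $\bP^s_{x,y}$ to
$\bP^s_{y,x}$, and
\begin{align}
  \bP_x&=\int p_s(x,z)\,\bP^s_{x,z}\,dm(z)\quad\text{on }\cF_s,\label{eq:dis}\\
  p_{r+s}(x,y)\,\bP^{r+s}_{x,y}
   &=\int p_r(x,z)p_s(z,y)\,\bP^r_{x,z}*\bP^s_{z,y}\,dm(z),\label{eq:concat}
\end{align}
where $*$ denotes concatenation of independent paths.

The stochastic horizontal transport $H_s:\cL_{\sX_0}\to\cL_{\sX_s}$ is the limit in
probability of the ordinary transport along inscribed geodesic polygons
\cite{Eme89}. The limit exists under the bridge measures as well: use absolute
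continuity on the first half of the path, and on the second half after reversal.
(See \cite{Gun16} for the construction by Stratonovich integration up to the terminal
time.) Like the transport along polygons, $H_s$ is unitary, multiplicative under
concatenation, and inverted by time reversal.
\end{conventions}

\begin{defn}
A Borel function $W$ is in the Kato class if
\[
  \lim_{s\searrow0}\,\sup_{x\in\M}\E_x\Bigl[\int_0^s\abs W(\sX_r)\,dr\Bigr]=0 .
\]
A real function $f$ is Kato decomposable if $f^-$ is in the Kato class, and so is
$1_\Lambda f^+$ for every compact $\Lambda\subset\M$. Rescaling time shows that these
notions do not depend on the diffusion constant.
\end{defn}

The next lemma collects standard facts. They are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:facts}
Let $s>0$ and $x,y\in\M$.
\begin{enumerate}
\item[(i)] The number $\beta_s(x):=\sup_zp_s(x,z)$ is finite.
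\item[(ii)] If $W\ge0$ is in the Kato class, then
$\sup_z\E_z[\exp\int_0^sW(\sX_r)dr]<\infty$. If $f$ is Kato decomposable, then
$\int_0^s\abs f(\sX_r)dr$ is finite almost surely under $\bP_x$ and $\bP^s_{x,y}$.
\item[(iii)] For each smooth section $\psi$, the process
$H_s^{-1}\psi(\sX_s)-\int_0^sH_r^{-1}\Delta^\cL\psi(\sX_r)\,dr$ is a continuous local
martingale under $\bP_x$.
\end{enumerate}
\end{lem}

\begin{defn}
For the rest of this section, $f$ and $\rho$ are Kato decomposable. Put
\[
  Y_s=\exp\int_0^s(\rho^-+2f^-)(\sX_r)\,dr,\qquad C_s=\sup_x\E_x[Y_s^2]<\infty .
\]
Call a Borel function $q$ \emph{admissible} if $-2f^-\le q\le f^+$. For such $q$ let
\[
  U^q_s=e^{-\int_0^s(\rho+q)(\sX_r)dr}H_s^{-1},
  \qquad\text{so that }\abs{U_r^q}\le Y_s\text{ for }r\le s .
\]
For $\psi\in L^2$ and $u\in\cL_x$ define
\begin{gather*}
  P^q_s\psi(x)=\E_x[U_s^q\psi(\sX_s)],\qquad
  k^q_s(x,y)=p_s(x,y)\,\E^s_{x,y}[U^q_s],\\
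  \eta^q_{s,u}=k^q_s(\cdot,x)u .
\end{gather*}
\end{defn}

\begin{lem}\label{lem:paths}
These expectations converge absolutely at all points, $\norm{P^q_s}^2\le C_s$, and
$\eta^q_{s,u}\in L^2$. For $u\in\cL_x$, $v\in\cL_y$ and $r,s>0$,
\begin{align}
  h(u,P^q_s\psi(x))&=(\eta^q_{s,u},\psi),\label{eq:eval}\\
  h(u,k^q_{r+s}(x,y)v)&=(\eta^q_{r,u},\eta^q_{s,v}),\qquad
  \eta^q_{r+s,v}=P^q_r\eta^q_{s,v}.\label{eq:split}
\end{align}
If admissible functions $q_j$ converge pointwise to $q$, then
$\eta^{q_j}_{s,u}\to\eta^q_{s,u}$ in $L^2$, and $k_s^{q_j}(x,y)\to k^q_s(x,y)$ for all
$x,y$.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality,
\[
  \bigl(\E_x\abs{U^q_s\psi(\sX_s)}\bigr)^2\le C_s\int p_s(x,z)\abs{\psi(z)}^2dm(z).
\]
The right-hand side is finite by Lemma~\ref{lem:facts}(i), and its integral over $x$
is $C_s\norm\psi^2$. For any functional $F$ of the path up to time $s$, Jensen's
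inequality and \eqref{eq:dis} give
\begin{equation}\label{eq:jensen}
  \int\bigl(p_s(x,z)\,\E^s_{x,z}\abs F\bigr)^2dm(z)\le\beta_s(x)\,\E_x\abs F^2 .
\end{equation}
Hence the symmetric majorant $b_s(x,z)=p_s(x,z)\E^s_{x,z}[Y_s]$ of $k^q_s$ is
square-integrable in each variable. By \eqref{eq:concat}, the number
$b_{2s}(x,y)=\int b_s(x,z)b_s(z,y)\,dm(z)$ is then finite for all $x,y$. So Fubini's
theorem applies, and reversal and concatenation yield
\[
  k^q_s(y,x)=k^q_s(x,y)^*,\qquad k^q_{r+s}(x,y)=\int k^q_r(x,z)k^q_s(z,y)\,dm(z).
\]
Together with \eqref{eq:dis}, these identities give \eqref{eq:eval} and
\eqref{eq:split}.

Now let $q_j\to q$. Since $\abs{q_j}\le2\abs f$ is integrable along almost every path,
$F_j=U_s^{q_j}-U_s^q$ tends to zero $\bP_x$-almost surely. Also $\abs{F_j}\le2Y_s$, so
$\E_x\abs{F_j}^2\to0$. By \eqref{eq:jensen}, $\eta^{q_j}_{s,u}\to\eta^q_{s,u}$ in $L^2$.
The kernels then converge by \eqref{eq:split}.
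\end{proof}

\subsection{Bounded Symbols and the Daubechies-Klauder Formula}

\begin{prop}[Feynman-Kac formula for bounded perturbations]\label{prop:FK}
If $q$ is admissible and bounded, then $P^q_s=e^{-s(A+q)}$ on $L^2$.
\end{prop}

\begin{proof}
Write $S=A+q$, and let $\psi$ be smooth with compact support. By
Lemma~\ref{lem:facts}(iii), \eqref{eq:A} and the product rule,
$U^q_s\psi(\sX_s)+\int_0^sU^q_r\,S\psi(\sX_r)\,dr$ is a local martingale. On each
interval $[0,s]$ it is bounded by a multiple of $Y_s$, so it is a martingale. Taking
expectations,
\[
  P^q_s\psi=\psi-\int_0^sP^q_rS\psi\,dr .
\]
By Lemma~\ref{lem:A} and the bound $\norm{P^q_r}^2\le C_s$ for $r\le s$, this identity
extends to all $\psi\in\cD(A)$. It shows that $P^q_r$ is strongly continuous in $r$,
and then that $\frac d{dr}P^q_r\psi=-P^q_rS\psi$ for $\psi\in\cD(A)$. For such $\psi$,
the function $r\mapsto P^q_re^{-(s-r)S}\psi$ therefore has derivative zero. Its values
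at $r=0$ and $r=s$ are $e^{-sS}\psi$ and $P^q_s\psi$.
\end{proof}

\begin{consequence}\label{con:two}
Inequality \eqref{eq:hyp} holds with $c=1+\frac12\log C_1$. Moreover,
$K\eta^0_{1,u}=e_u$ for every $u\in\cL$.
\end{consequence}

\begin{proof}
The choice $q=-2f_n^-$ gives $\norm{e^{-(A-2f_n^-)}}^2\le C_1$. By the spectral
theorem, this is \eqref{eq:hyp}.

In view of \eqref{eq:eval}, the second claim says that $P^0_1\psi(x)=\psi(x)$ for all
$\psi\in\Lh$ and \emph{every} $x$. Put $N_r=U^0_r\psi(\sX_r)$. For $0<r<1$ we have
$P^0_{1-r}\psi=e^{-(1-r)A}\psi=\psi$ almost everywhere, and the law of $\sX_r$ has a
density. The Markov property thus gives
\[
  \E_x[N_1\mid\cF_r]=U^0_r\,(P^0_{1-r}\psi)(\sX_r)=N_r\qquad\text{almost surely.}
\]
So the $N_r$ are uniformly integrable and have the common mean $P^0_1\psi(x)$. As
$r\searrow0$, they converge to $\psi(x)$ by continuity of the paths.
\end{proof}

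For the final statement, let $\sB$ be Brownian motion with generator $D\Delta$. We
write $p_{D,t}$ for its heat kernel, $\E^{D,t}_{x,y}$ for the expectation over its
bridge from $x$ to $y$ in time $t$, and $H_{\sB,t}$ for the transport along it.

\begin{thm}[Daubechies-Klauder formula]\label{thm:DK}
Let $\cL$ be a Hermitian holomorphic line bundle over a connected, complete K\"ahler
manifold $\M$ whose Ricci curvature is bounded below. Suppose that $f$ and the
curvature term $\rho$ are Kato decomposable. Then $\cT_f$ is closed and semibounded on
$\cQ$, and for all $t>0$ and all $x,y\in\M$,
\begin{equation}\label{eq:DK}
  \bigl(e^{-tT_f}K_f\bigr)(x,y)=\lim_{D\to\infty}p_{D,t}(x,y)\,
  \E^{D,t}_{x,y}\Bigl[e^{-\int_0^t(D\rho+f)(\sB_r)\,dr}\,H_{\sB,t}^{-1}\Bigr].
\end{equation}
For $f=0$, the limit is the reproducing kernel $K(x,y)$ of $\Lh$.
\end{thm}

\begin{proof}
By Consequence~\ref{con:two}, the results of Section~\ref{sec:limit} apply. In
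particular, $T_f$ is defined. The change of time $\sB_r=\sX_{Dr}$ shows that the
expression under the limit in \eqref{eq:DK} is $k^{f/D}_{Dt}(x,y)$.

Let $u\in\cL_x$, $v\in\cL_y$ and $D>\max\{1,2/t\}$. The function $q=f_n/D$ is admissible
and bounded, so \eqref{eq:split} and Proposition~\ref{prop:FK} give
\[
  h\bigl(u,k^{f_n/D}_{Dt}(x,y)v\bigr)
  =\Bigl(\eta^{f_n/D}_{1,u},\,e^{-(t-2/D)(DA+f_n)}\,\eta^{f_n/D}_{1,v}\Bigr).
\]
Let $D,n\to\infty$ jointly. Then $f_n/D\to0$ pointwise, so the two vectors converge in
norm by Lemma~\ref{lem:paths}. The operator converges strongly by
Consequence~\ref{con:sg}. Since $K_f=KK_f=K_fK$ and $K\eta^0_{1,u}=e_u$, the limit is
\[
  (\eta^0_{1,u},e^{-tT_f}K_f\,\eta^0_{1,v})=(e_u,e^{-tT_f}K_f\,e_v).
\]
By \eqref{eq:kernel}, this means that
\begin{equation}\label{eq:joint}
  \lim_{D,n\to\infty}k^{f_n/D}_{Dt}(x,y)=\bigl(e^{-tT_f}K_f\bigr)(x,y).
\end{equation}
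For each fixed $D$, Lemma~\ref{lem:paths} gives
$\lim_{n\to\infty}k^{f_n/D}_{Dt}(x,y)=k^{f/D}_{Dt}(x,y)$. When a double limit and the
inner limits exist, the iterated limit exists and equals the double limit. This proves
\eqref{eq:DK}.
\end{proof}

\begin{remarks}
Equation \eqref{eq:joint} says a little more than the theorem: the symbol in
\eqref{eq:DK} may be truncated at any level $n(D)$ that tends to infinity with $D$.

The Ricci bound was used only for non-explosion and for Lemma~\ref{lem:facts}(i). The
latter holds on every Riemannian manifold \cite{Gun15}, so the bound may be replaced by
the assumption that Brownian motion does not explode.
\end{remarks}

\section{Summary and Outlook}
\label{sec:summary}

We have obtained the Daubechies-Klauder formula, under the hypotheses of \cite{Bod02},
from a double limit in which all symbols are bounded. The Kato condition on the negative
parts served only to make $C_s$ finite. This one exponential moment dominates the path
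integrals and also provides the coercivity \eqref{eq:coercive}. The condition on $f^+$
served only to make $f$ integrable along Brownian paths.

The compactness argument gives no rate of convergence. It also does not address the
unitary group $e^{-itT_f}$, because the function $\varphi_t$ in
Consequence~\ref{con:sg} is discontinuous at zero for imaginary $t$. It would be
interesting to see whether the joint limit helps with the real-time formula for Kato
decomposable symbols, a question raised in \cite{Bod02}.

\appendix
\section{Three Facts about Brownian Motion}
\label{app}

This appendix contains the customary arguments for Lemma~\ref{lem:facts}.

\begin{proof}[Proof of Lemma~\ref{lem:facts}]
(i) On a complete manifold with Ricci curvature bounded below, the Harnack inequality of
Li and Yau \cite{LY86} provides for each $s>0$ a constant $a_s$ with the following
property. Every positive solution $\theta$ of the heat equation on $(0,\infty)\times\M$
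satisfies $\theta(s,x)\le a_s\theta(2s,x')$ whenever $\operatorname{dist}(x,x')\le1$.
Apply this to $\theta(s,x)=p_s(x,z)$ and integrate over $x'$ in the unit ball $B(x,1)$.
The result is $p_s(x,z)\le a_s/m(B(x,1))$ for all $z$.

(ii) The first claim is Khas'minskii's lemma \cite{Kha59}. Choose $\delta>0$ such that
$I=\int_0^\delta W(\sX_r)dr$ satisfies $\sup_z\E_z[I]\le\frac12$. Ordering the times and
using the Markov property gives $\E_z[I^l]/l!\le2^{-l}$, hence $\E_z[e^I]\le2$. By the
Markov property again, the supremum in question is at most $2^{\lceil s/\delta\rceil}$.

For the second claim, apply the first to $1_\Lambda\abs f$, with $\Lambda$ running through
a compact exhaustion of $\M$. Each path stays in one of these sets up to time $s$, so the
integral is finite $\bP_x$-almost surely. Under $\bP^s_{x,y}$, use absolute continuity on
$[0,s/2]$, and reversal for the other half.

(iii) The claim is local. In a local unitary frame, $\nabla=d+i\alpha$ with a real
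one-form $\alpha$, and $H^{-1}_s=\exp(i\int_0^s\alpha(\circ\,d\sX))$. The Stratonovich
integral has drift $\operatorname{div}\alpha$ and quadratic variation at the rate
$2\abs\alpha^2$. By It\^o's formula, the drift of $H^{-1}_s\psi(\sX_s)$ is therefore
\[
  H_s^{-1}\bigl(\Delta\psi+2i\langle\alpha,d\psi\rangle
  +i(\operatorname{div}\alpha)\psi-\abs\alpha^2\psi\bigr)(\sX_s)
  =H^{-1}_s\Delta^\cL\psi(\sX_s).\qedhere
\]
\end{proof}

\end{document}
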